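# Almost Completely Decomposed Primes in Infinite Unramified Extensions

Claude

*Autonomous unpublished manuscript*

Let $p$ be a prime number and let $L|k$ be an infinite unramified pro-$p$-extension of a number field. Ihara [5] asked how many primes of $k$ can decompose completely in $L$. He showed that they are rare: under the generalized Riemann hypothesis the sum of $\log N\mathfrak p/\sqrt{N\mathfrak p}$ over these primes converges. Wingberg [11] studied sets of completely decomposed primes in general. He proposed the inert primes of a CM-field as a large set which is decomposed in a highly non-abelian extension, but this particular set forces commutativity, see remark 4 below.

Hajir, Maire and Ramakrishna [4] proved that infinitely many primes can decompose completely in $L$. Translating a theorem of Wilson [10], they also found extensions $L|k$ in which *all* primes have finite local degree. Every prime is then completely decomposed from some finite layer onwards. Made quantitative, their argument gives local degrees $O(\log N\mathfrak p)$, and we know of no better bound in the literature. On the other hand, the local degrees cannot be bounded, by Zelmanov's solution of the restricted Burnside problem, cf. [2].

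We determine the scale on which the truth lies. Put
$$t(0)=1,\qquad t(n+1)=2^{t(n)},\qquad \log^*x=\min\{n\ge 0\mid t(n)\ge x\}.$$
The function $\log^*$ grows more slowly than every iterate of the logarithm. The *layers* of a pro-$p$-extension $L|k$ are defined by $L_0=k$ and
$$L_{n+1}=\text{the maximal elementary abelian $p$-extension of $L_n$ inside }L .$$
We call $L|k$ *tame* if only finitely many primes ramify and none of them lies above $p$. By a prime we always mean a finite prime.

**Theorem 1:** *Let $M|k$ be a tame pro-$p$-extension of a number field whose Galois group is a Golod-Shafarevich group. Then there are an infinite Galois subextension $L|k$ and a constant $c$ such that, for all $n\ge c$, every prime of $L_n$ above a prime of $k$ of norm at most $t(n-c)$ is completely decomposed in $L|L_n$. In particular, there is a constant $C$ with*
$$[L_{\mathfrak P}:k_{\mathfrak p}]\le C\,p^{\log^* N\mathfrak p}\qquad\text{for all primes }\mathfrak P|\mathfrak p .$$

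The hypothesis holds for the Hilbert $p$-class field tower of $k$ as soon as the class group has $p$-rank greater than $2+2\sqrt{r_1+r_2+1}$. An example is $p=2$, $k=\mathbb Q(\sqrt{-3\cdot5\cdot7\cdot11\cdot13\cdot17})$.

The first assertion of theorem 1 is best possible up to the value of $c$. In the second one, $\log^*$ cannot be replaced by a substantially slower function.

**Theorem 2:** *For every infinite tame pro-$p$-extension $L|k$ of a number field there is a constant $c$ with the following properties.*

(i) *For every $n$ there is a prime of norm at most $t(n+c)$ whose prolongations to $L_n$ are not completely decomposed in $L|L_n$.*

(ii) *For every power $q>1$ of $p$ there is a prime of norm at most $t(q^{q^q}+c)$ which has local degree greater than $q$ in $L|k$.*

So the slowest possible growth of the local degrees agrees with $\log^*N\mathfrak p$ up to a fixed number of exponentials. We do not determine it more exactly; the remaining gap is tied to the gap in the restricted Burnside problem, see remark 3.

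The primes of *bounded* local degree can come very close to having positive density. Let $\log^{(j)}$ be the $j$-fold iterate of the binary logarithm.

**Theorem 3:** *Let $L|k$ be as in theorem 1. For every $j$ there is a number $f$ such that, for all large $x$,*
$$\#\{\mathfrak p\mid N\mathfrak p\le x,\ [L_{\mathfrak P}:k_{\mathfrak p}]\le f\}\ \ge\ \frac{x}{\log x\cdot\log^{(j)}x}.$$
*In particular, for some $f$ the sum of $1/N\mathfrak p$ over the primes of local degree at most $f$ diverges.*

If tame ramification is allowed, no condition on the ground field is needed.

**Corollary:** *Let $T$ be a finite set of primes of an arbitrary number field $k$. There is an infinite pro-$p$-extension of $k$ of bounded root discriminant which is completely decomposed at $T$ and has local degrees $O(p^{\log^*N\mathfrak p})$.*

All these results are unconditional. They rest on a group theoretical statement, theorem (1.6). The Golod-Shafarevich series allows one to impose about $\exp(\gamma 2^n)$ relations, $\gamma$ a constant, in the $n$-th term of the Frattini series of a group. We show that one can impose $t(n-c)$ of them, for all $n$ at once.

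Our tool is the calculus of weights of Ershov and Jaikin-Zapirain [3]. The weighted Schreier formula and the idea of shrinking all weights on an open subgroup are due to them. We prove what we need in a quantitative form. Torsion groups whose element orders grow on the scale of $\log^*$ were first constructed by Petschick [8], as explicit groups acting on trees. Such a construction does not produce quotients of a given Galois group.

# 1 Weighted presentations and the Frattini series

In this section subgroups are closed and generation is meant topologically. For a pro-$p$ group $G$ let $\Phi G=G^p[G,G]$, $\Phi^0G=G$ and $\Phi^{n+1}G=\Phi(\Phi^nG)$. A surjection of pro-$p$ groups induces surjections on all $\Phi^n$. We use the notation
$$[y,x]=y^{-1}x^{-1}yx,\qquad [y,x]_0=y,\qquad [y,x]_{j+1}=[[y,x]_j,x].$$
Let $E(x)=2^x$ and let $E^m$ be its $m$-fold iterate. Observe that $t(n+1)\ge2t(n)$.

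Let $F$ be the free pro-$p$ group on a finite set $X$, and assign a *weight* $w(x)\in(0,1)$ to every $x\in X$. The algebra $\mathbb F_p[[F]]$ is the ring of non-commutative power series in the variables $u_x=x-1$. The monomial $u_{x_1}\cdots u_{x_m}$ gets the weight $w(x_1)\cdots w(x_m)$. For a series $a\neq0$ let $|a|$ be the largest weight of a monomial occurring in $a$, and let $|0|=0$. Then $|a+b|\le\max(|a|,|b|)$ and $|ab|\le|a||b|$. We put
$$w(f)=|f-1|<1\quad\text{for } f\in F,\qquad w(B)=\sum_{f\in B}w(f)\quad\text{for a finite family }B .$$
The following properties hold.

(a) $w(fg)\le\max(w(f),w(g))$, $w(f^{-1})=w(f)$ and $w([f,g])\le w(f)w(g)$. The last inequality follows from
$$[f,g]-1=f^{-1}g^{-1}\big((f-1)(g-1)-(g-1)(f-1)\big).\tag{$*$}$$

(b) The linear part of $f-1$ is the class of $f$ in $F/\Phi F$. Hence this class is a combination of generators of weight at most $w(f)$.

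(c) Let $0<\lambda\le1$ and let $w_\lambda$ be defined by the weights $\lambda w(x)$. Then $w_\lambda(f)\le\lambda w(f)$ for all $f\in F$. By (b), $w_\lambda(f)\le\lambda^2w(f)$ for $f\in\Phi F$.

(d) Let $X=X_1\sqcup X_2$. For $y\in X_2$ let $v_y$ be a word in elements $x\in X_1$ with $w(x)\le w(y)$. Replace $y$ by $yv_y$, and give this element the weight $w(y)$. The new weighted basis defines the same function on $F$. Indeed, by (a), each of the two substitutions of variables sends a monomial to a series whose norm is at most the weight of that monomial.

**Definition 1.1** *A* **weighted presentation** *of a pro-$p$ group $G$ is a presentation $\langle X\mid R\rangle$ with $X$ and $R$ finite, together with weights on $X$. Its* **excess** *is $w(X)-w(R)$. We write $e(G)\ge e$ if $G$ has a weighted presentation of excess at least $e$. We call $G$ a* **Golod-Shafarevich group** *if it has a weighted presentation of excess greater than $1$.*

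Suppose that $G$ has $d\geq 3$ generators and $r<d^2/4$ relations in a minimal presentation. The constant weight $2/d$ gives an excess of at least $2-4r/d^2>1$. So the definition includes the classical case.

**Lemma 1.2** *Let $x\in X$, and let $H$ be the kernel of the map $F\to\mathbb Z/p\mathbb Z$ which sends $x$ to $1$ and the other generators to $0$. Put $J_x=1+w(x)+\dots+w(x)^{p-1}$ and*
$$Y=\{x^p\}\cup\{[y,x]_j\mid y\in X\setminus\{x\},\ 0\le j<p\}.$$
*Give these elements the weights $w(x)^p$ and $w(y)w(x)^j$.*

(i) *$Y$ is a basis of $H$, and the function which it defines on $H$ is the restriction of $w$.*

(ii) *$w(Y)-1=(w(X)-1)J_x$.*

(iii) *For every finite family $B$ in $H$ there is a finite family $B'$ in $H$ with $w(B')\le J_x\,w(B)$ whose normal closure in $H$ is the normal closure of $B$ in $F$.*

**Proof:** For $r\in H$ we have $x^{-1}[r,x]_jx=[r,x]_j[r,x]_{j+1}$. Therefore $x^{-j}rx^j$ lies in the subgroup generated by $[r,x]_0,\dots,[r,x]_j$. Together with (a), this proves (iii) with
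$$B'=([r,x]_j)_{r\in B,\ 0\le j<p}.$$
It also shows that the Schreier basis $\{x^p,\ x^{-j}yx^j\}$ of $H$ lies in the subgroup generated by $Y$. Both sets have the same cardinality, so $Y$ is a basis.

For $z\in Y$ we define a homogeneous polynomial $\ell_z$. If $z=x^p$, let $\ell_z=u_x^p$. If $z=[y,x]_j$, let
$$\ell_z=\sum_{i=0}^j(-1)^i\binom ji u_x^iu_yu_x^{j-i}.$$
By $(*)$ and induction on $j$, the series $z-1$ is the sum of $\ell_z$ and of terms of smaller weight. To finish the proof of (i) it is therefore enough to show that the products $\ell_{z_1}\cdots\ell_{z_m}$ are linearly independent. For then the terms of largest weight of a series in the variables $z-1$ cannot cancel in $\mathbb F_p[[F]]$.

Order the monomials of a given length lexicographically, $u_x$ being the smallest letter. The largest monomial of $\ell_{z_1}\cdots\ell_{z_m}$ is the corresponding concatenation of words $u_x^p$ and $u_yu_x^j$, $0\le j<p$. This concatenation determines $z_1,\dots,z_m$: cut it in front of every letter different from $u_x$, and divide the exponents of $u_x$ by $p$ with remainder. The independence follows.

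Finally, $w(Y)-1=w(x)^p-1+(w(X)-w(x))J_x$ and $w(x)^p-1=(w(x)-1)J_x$. This is (ii). □

**Lemma 1.3** *Let $\langle X\mid R\rangle$ be a weighted presentation of $G$ of excess $e>0$, let $\pi:F\to G$ be the projection and let $H=\pi^{-1}(\Phi G)$. Then $G\ne\Phi G$. There are a number $J\ge2^e$ and a weighted basis $Y$ of $H$ for which the assertions of lemma (1.2) hold with $J$ in place of $J_x$. In particular,*
$$e(\Phi G)\ge1+(e-1)J .$$

**Proof:** Order $X$ by increasing weight. Let $X_1$ consist of those generators whose class in $G/\Phi G$ is not a combination of the classes of earlier generators, and let $X_2=X\setminus X_1$. The classes of $X_1$ form a basis of $G/\Phi G$. By (d) we may assume that $X_2\subseteq H$.

We claim that $w(X_2)\le w(R)$. For $s>0$ let $V_s$ be the quotient of $F/\Phi F$ by the span of the generators of weight less than $s$. The elements $y\in X_2$ with $w(y)\ge s$ are linearly independent in $V_s$. They lie in the span of the relators, since they belong to $H$. By (b), the relators of weight less than $s$ vanish in $V_s$. Hence
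$$\#\{y\in X_2\mid w(y)\ge s\}\le\#\{r\in R\mid w(r)\ge s\}.$$
Integrating over $s$ we get the claim. So $w(X_1)\ge e>0$, and in particular $G\neq\Phi G$.

Now $H$ is the kernel of the map $F\to(\mathbb Z/p\mathbb Z)^{X_1}$ which sends $X_1$ to the standard basis and $X_2$ to $0$. Apply lemma (1.2) to an element of $X_1$. The resulting basis contains the other elements of $X_1$, with unchanged weights, and all its further elements lie in $H$. So we can go on with the next element of $X_1$, and we reach $H$ after $\#X_1$ steps. A family contained in $H$ remains in $H$ during this process, because $H$ is normal in $F$. The total factor is
$$J=\prod_{x\in X_1}J_x\ge\prod_{x\in X_1}(1+w(x))\ge2^{w(X_1)}\ge2^e .$$
Here we used that $1+s\ge2^s$ for $0\le s\le1$.

Applying (iii) to $R$, we obtain a presentation $\langle Y\mid R'\rangle$ of $\Phi G$. Its excess is at least $1+(w(X)-1)J-Jw(R)=1+(e-1)J$. □

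The next proposition is the main step. The new relators are first rewritten in a deep subgroup, where they belong to the Frattini subgroup. Shrinking the weights then affects them quadratically, whereas the excess is affected only linearly.

**Proposition 1.4** *Let $e(U)\ge e\ge2$ and let $m,N\ge1$. Let $K$ be the normal closure in $U$ of at most $N$ elements of $\Phi^{m+1}U$. Then*
$$e(\Phi^mU)\ge E^m(e)\qquad\text{and}\qquad e(\Phi^m(U/K))\ge\frac{E^m(e)}{4N}.$$

**Proof:** Let $\pi:F\to U$ belong to a weighted presentation of excess $e_0\ge e$. Apply lemma (1.3) $m$ times in succession. We get weighted presentations of $\Phi^iU$ of excess $e_i$ and factors $J_i$ with
$$J_i\ge2^{e_{i-1}},\qquad e_i\ge1+(e_{i-1}-1)J_i\ge J_i .$$
Put $J=J_1\cdots J_m$. Then $J\ge J_m\ge E^m(e)$ and $e_m\ge1+(e_0-1)J\ge J$. This proves the first assertion.

The last presentation $\langle Y\mid R'\rangle$ has the free group $H=\pi^{-1}(\Phi^mU)$. Since $\pi(\Phi H)=\Phi^{m+1}U$, the given elements lift to a family $B$ in $\Phi H$, and $w(B)\le N$. Rewriting $B$ in the $m$ steps, we obtain a family $B'$ with $w(B')\le JN$. Its normal closure in $H$ is the normal closure of $B$ in $F$. As $\Phi H$ is normal in $F$, we have $B'\subseteq\Phi H$. Moreover, $\langle Y\mid R'\cup B'\rangle$ is a presentation of $\Phi^mU/K=\Phi^m(U/K)$.

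Now multiply all weights on $Y$ by $\lambda=1/(2N)$. By (c), the excess of this presentation becomes at least
$$\lambda e_m-\lambda^2JN\ \ge\ \frac J{2N}-\frac J{4N}\ =\ \frac J{4N}.$$
□

**Lemma 1.5** *Let $a\ge2$, and let $I_0=1,I_1,I_2,\dots$ be positive numbers with $I_{n+1}\le2^{aI_n}$. Then $I_n\le t(n+b)$ for all $n$, where $b$ depends only on $a$. In particular, for a finitely generated pro-$p$ group $G$ there is a number $b$ with*
$$(G:\Phi^nG)\le t(n+b)\quad\text{for all }n .$$

**Proof:** Choose $b$ with $t(b)\ge2a$. Since $2aI_{n+1}\le2^a2^{aI_n}$, induction gives $\max(2aI_n,2a)\le t(n+b)$: both $a$ and $aI_n$ are at most $t(n+b)/2$.

If $G$ has $d\ge1$ generators, then a subgroup of index $I$ has at most $dI$ generators. Its Frattini subgroup thus has index at most $Ip^{dI}\le2^{aI}$ in $G$, where $a=1+d\log_2p$. □

**Theorem 1.6** *Let $\Gamma$ be a Golod-Shafarevich pro-$p$ group and let $\rho\ge1$. Let $D_1,D_2,\dots$ be subgroups of $\Gamma$ such that every subgroup of every $D_i$ is generated by $\rho$ elements. Then there are an infinite quotient $G$ of $\Gamma$ and a constant $c$ such that the image of $D_i$ in $G$ meets $\Phi^nG$ trivially whenever*
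$$n\ge\log^*i+c .$$

**Proof:** By lemma (1.3), the amount by which the excess exceeds $1$ is at least doubled on passing to the Frattini subgroup. Hence $e(\Phi^{c_0}\Gamma)\ge2$ for some $c_0$. Proposition (1.4) then gives
$$e(\Phi^{c_0+a}\Gamma)\ge E^a(2)=t(a+1)\ge2t(a)\qquad\text{for all }a\ge0 .$$
Let $b$ be the constant of lemma (1.5) for $\Gamma$. Choose $a_0$ with $t(a_0)\ge\max(3,\rho)$, and put
$$m=b+c_0+2,\qquad a_j=a_0+jm,\qquad s_j=t(a_{j+1}-2),\qquad n_j=c_0+a_{j+1}+1 .$$

*Claim:* There are surjections $\Gamma=\Gamma_0\to\Gamma_1\to\cdots$ with the following properties.

(1) The group $U_j=\Phi^{c_0+a_j}\Gamma_j$ satisfies $e(U_j)\ge2t(a_j)$.

(2) The kernel $K_j$ of $\Gamma_j\to\Gamma_{j+1}$ is contained in $\Phi^{n_j}\Gamma_j$.

(3) If $D_{i,j}$ is the image of $D_i$ in $\Gamma_j$, then $D_{i,j}\cap\Phi^{n_j}\Gamma_j\subseteq K_j$ for $i\le s_j$.

*Proof:* We have seen (1) for $j=0$. Suppose that $\Gamma_j$ has been constructed and satisfies (1). Let $K_j$ be the normal closure in $\Gamma_j$ of the groups $D_{i,j}\cap\Phi^{n_j}\Gamma_j$, $i\le s_j$, and let $\Gamma_{j+1}=\Gamma_j/K_j$. Then (2) and (3) hold.

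Each of these $s_j$ groups is generated by $\rho\le s_j$ elements of $\Phi^{n_j}\Gamma_j=\Phi^{m+1}U_j$. Furthermore,
$$(\Gamma_j:U_j)\le t(c_0+a_j+b)=s_j .$$
Conjugating the generators by a transversal of $U_j$, we see that $K_j$ is the normal closure *in $U_j$* of at most $s_j^3$ elements of $\Phi^{m+1}U_j$.

We have $E(2t(a))=t(a+1)^2$, and $E(x^2)\ge E(x)^2$ for $x\ge2$. Hence $E^m(2t(a_j))\ge t(a_{j+1})^2$. Since $U_{j+1}=\Phi^m(U_j/K_j)$, proposition (1.4) gives
$$e(U_{j+1})\ge\frac{t(a_{j+1})^2}{4s_j^3}\ge2t(a_{j+1}).$$
The last inequality holds because $t(a_{j+1})=2^{2^{s_j}}\ge8s_j^3$ for $s_j\ge3$. This proves the claim.

Let $G$ be the quotient of $\Gamma$ by the closure of the union of the kernels of $\Gamma\to\Gamma_j$. The $n_j$ are increasing, so (2) shows that the kernel of $\Gamma_j\to G$ lies in $\Phi^{n_j}\Gamma_j$. Thus
$$G/\Phi^{n_j}G=\Gamma_j/\Phi^{n_j}\Gamma_j .$$
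By (1) and lemma (1.3) we have $U_j\ne\Phi U_j$. So the Frattini series of $\Gamma_j$ decreases strictly during its first $c_0+a_j+1\le n_j$ steps. Hence $\#G\ge p^{a_j}$ for all $j$, and $G$ is infinite.

The preimage of $\Phi^{n_j}G$ in $\Gamma_j$ is $\Phi^{n_j}\Gamma_j$. By (3), the image of $D_i$ in $G$ therefore meets $\Phi^{n_j}G$ trivially for $i\le s_j$.

Let $c=\max(n_0,\ m+c_0+3)$ and $n\ge\log^*i+c$. Choose $j$ with $n_j\le n<n_j+m$. Then
$$\log^*i\le n_j-c_0-3=a_{j+1}-2,$$
that is, $i\le s_j$. Since $\Phi^nG\subseteq\Phi^{n_j}G$, the theorem follows. □

**Remark 1:** The kernel of $\Gamma\to G$ lies in $\Phi^{n_0}\Gamma$. Taking $a_0$ large, we can place it inside any given open subgroup.

One may also take for the $D_i$ the procyclic subgroups generated by the elements of a dense finitely generated subgroup, ordered by word length. The image of that subgroup in $G$ is then an infinite residually finite $p$-group in which elements of length $\ell$ have order $O(p^{\log^*\ell})$. Petschick's example [8] is a $2$-group with the bound $O(8^{\log^*\ell})$. For Golod-Shafarevich groups a linear bound is given in [1].

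# 2 Local degrees in tame pro-$p$-extensions

Let $L|k$ be a tame pro-$p$-extension of a number field, with Galois group $G$ and set $S$ of ramified primes. By class field theory $G$ is finitely generated, and $G(L|L_n)=\Phi^nG$. Write $d_K$ for the absolute value of the discriminant of a number field $K$. For every finite subextension $K|k$ we have
$$d_K\le\Big(d_k\prod_{\mathfrak p\in S}N\mathfrak p\Big)^{[K:k]}.\tag{$**$}$$
So $L$ has bounded root discriminant.

**Theorem 2.1** *Let $M|k$ be a tame pro-$p$-extension of a number field such that $G(M|k)$ is a Golod-Shafarevich group. Then there are an infinite Galois subextension $L|k$ and a constant $c$ such that all decomposition groups satisfy*
$$G_{\mathfrak P}(L|k)\cap G(L|L_n)=1\qquad\text{for }\ n\ge\log^*N\mathfrak p+c,\quad \mathfrak P|\mathfrak p .$$
*The local degrees of $L|k$ are $O(p^{\log^*N\mathfrak p})$.*

**Proof:** Order the primes $\mathfrak p_1,\mathfrak p_2,\dots$ of $k$ by increasing norm. Then $i\le[k:\mathbb Q]\,N\mathfrak p_i$, and so
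$$\log^*i\le\log^*N\mathfrak p_i+[k:\mathbb Q].$$
Let $D_i\subseteq G(M|k)$ be a decomposition group of $\mathfrak p_i$. Since the ramification is tame, $D_i$ is an extension of a procyclic group by a procyclic group. Hence all its closed subgroups are generated by two elements.

Let $L$ correspond to the quotient $G$ given by theorem (1.6). As $\Phi^nG$ is normal in $G$, the conclusion of that theorem holds for all conjugates of $D_i$. This proves the first assertion.

In particular, all local degrees are finite. If $\mathfrak p$ is unramified in $L$, then its decomposition group is cyclic and embeds into $G/\Phi^nG$ for $n=\log^*N\mathfrak p+c$. This group has exponent at most $p^n$. The finitely many ramified primes affect only the implied constant. □

This is theorem 1. For the examples we use the theorems of Shafarevich, see [6], chapter 11. Let $S$ be a finite set of primes with $N\mathfrak p\equiv1\bmod p$, possibly empty. Let $k_S$ be the maximal $p$-extension which is unramified outside $S$ and in which the real places stay real. The generator rank $d$ and the relation rank $r$ of $G(k_S|k)$ satisfy
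$$d\ge\#S-r_1-r_2,\qquad r\le d+r_1+r_2 .$$
For $S=\varnothing$, the number $d$ is the $p$-rank of the class group. We get $r<d^2/4$ if $d>2+2\sqrt{r_1+r_2+1}$. The imaginary quadratic field in the introduction has $d=5$ by genus theory.

**Corollary 2.2** *Let $T$ be a finite set of primes of a number field $k$. There is an infinite tame pro-$p$-extension $L|k$ which is completely decomposed at $T$ and has local degrees $O(p^{\log^*N\mathfrak p})$.*

**Proof:** Choose $S$ as above, disjoint from $T$. Let $M$ be the maximal subextension of $k_S|k$ in which $T$ is completely decomposed. We get a presentation of $G(M|k)$ by adding $\#T$ Frobenius elements to the relators of a minimal presentation of $G(k_S|k)$. With the constant weight $2/d$, its excess is at least
$$2-\frac{4r}{d^2}-\frac{2\,\#T}d .$$
This is greater than $1$ if $S$ is large. Now apply theorem (2.1). □

**Remark 2:** Apart from the shape of the decomposition groups, the proof of theorem (2.1) uses only that there are $O(x)$ primes of norm at most $x$. So the theorem also holds for global function fields of characteristic different from $p$.

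For example, consider a smooth projective curve of genus $g\ge2$ over a finite field over which the $p$-torsion of its Jacobian is rational. The maximal pro-$p$ quotient of its fundamental group is the semidirect product of a pro-$p$ surface group with $\mathbb Z_p$. It has $2g+1$ generators and $2g+1$ relations, so it is a Golod-Shafarevich group. Hence the curve has an infinite étale Galois covering in which the closed points of degree $m$ have residue degree $O(p^{\log^*m})$. The constant field of this covering is finite, since the residue degrees are.

For the remaining assertions we need a crude form of the effective Čebotarev theorem. It follows from [7], theorems 1.3 and 1.4, together with Minkowski's bound $[K:\mathbb Q]=O(\log d_K)$:

*There is an absolute constant $A$ with the following property. Let $K|k$ be a non-trivial finite Galois extension of number fields, let $\sigma\in G(K|k)$ and let $\log\log x\ge d_K^A$. Then at least $x/(2[K:k]\log x)$ primes of $k$ of norm at most $x$ are unramified in $K$ and have a Frobenius conjugate to $\sigma$.*

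**Lemma 2.3** *For every tame pro-$p$-extension $L|k$ there is a constant $c_1$ with the following property. Let $K\ne k$ be a Galois subextension of degree at most $t(m)$, let $\sigma\in G(K|k)$ and let $x\ge t(m+c_1)$. Then at least*
$$\frac{x}{3\,t(m)\log x}$$
*primes of norm at most $x$ are unramified in $L$ and have a Frobenius in $K|k$ conjugate to $\sigma$.*

**Proof:** By $(**)$ we have $d_K^A\le2^{a\,t(m)}$, with a constant $a$ depending only on $L|k$. Hence $\exp\exp(d_K^A)\le t(m+c_1)$ if $c_1$ is large. For $c_1\geq 1$ we have $t(m)\le\log_2x$. So, after enlarging $c_1$, also $x/(6\,t(m)\log x)\ge\#S$. Now apply the statement above and discard the primes in $S$. □

**Theorem 2.4** *Let $L|k$ be an infinite tame pro-$p$-extension of a number field. There is a constant $c$ such that the following holds.*

(i) *For every $n$ there is a prime of norm at most $t(n+c)$ none of whose prolongations to $L_n$ is completely decomposed in $L|L_n$.*

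(ii) *For every power $q>1$ of $p$ there is a prime of norm at most $t(q^{q^q}+c)$ which has local degree greater than $q$.*

**Proof:** (i) Since $G=G(L|k)$ is infinite, there is an element $\sigma\ne1$ in $G(L_{n+1}|L_n)$. By lemma (1.5) we have $[L_{n+1}:k]\le t(n+1+b)$. Lemma (2.3) gives a prime of norm at most $t(n+1+b+c_1)$ whose Frobenius in $L_{n+1}|k$ is conjugate to $\sigma$. None of its prolongations to $L_n$ decomposes completely in $L_{n+1}$.

(ii) Let $G$ be generated by $d\ge2$ elements and put $h=q^{q^q}$. Define $I_0=1$ and $I_{i+1}=d^{I_i}$ for $i<h$. By the theorem of Vaughan-Lee and Zelmanov [9], a finite group of exponent dividing $q$ with $d$ generators has order at most $I_h$. So the closed subgroup $G^q$ generated by the $q$-th powers has index at most $I_h$, and
$$(G:\Phi(G^q))\le I_h\,p^{dI_h}\le t(h+1+b).$$
The last inequality is lemma (1.5), and $b$ depends only on $d$ and $p$.

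Since $G$ is infinite, $G^q\ne1$, and so $G^q\ne\Phi(G^q)$. Hence there is an element $\sigma\in G/\Phi(G^q)$ with $\sigma^q\ne1$. By lemma (2.3), applied to the fixed field of $\Phi(G^q)$, it is a Frobenius element of a prime of norm at most $t(h+1+b+c_1)$. The local degree of this prime is greater than $q$. □

**Remark 3:** The height $q^{q^q}$ enters only through the bound for the restricted Burnside groups. Suppose that these groups had order at most $t(a+O(1))$ for exponent $p^a$ and a fixed number of generators. This would match Newman's lower bound for $p=2$, quoted in [8]. The same proof would then show that the bound $p^{\log^*N\mathfrak p}$ of theorem (2.1) is optimal up to a constant factor. Conversely, an improvement of that bound by an unbounded factor would improve the lower bound for the restricted Burnside groups.

**Theorem 2.5** *Let $L|k$ be as in theorem (2.1) and let $j\ge1$. There is a number $f$ such that, for all large $x$, at least $x/(\log x\cdot\log^{(j)}x)$ primes of norm at most $x$ have local degree at most $f$ in $L|k$.*

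**Proof:** Let $b$, $c$ and $c_1$ be the constants of (1.5), (2.1) and (2.3), and put $a=b+c_1+j+3$. For large $x$ let $n=\log^*x$ and $m=n-a\ge1$. Then
$$[L_m:k]\le t(m+b)\qquad\text{and}\qquad x>t(n-1)\ge t(m+b+c_1).$$
By lemma (2.3), at least $x/(3\,t(m+b)\log x)$ primes of norm at most $x$ are unramified in $L$ and completely decomposed in $L_m$. Moreover,
$$\log^{(j)}x>t(n-1-j)\ge4\,t(n-3-j)\ge3\,t(m+b).$$

The decomposition group of such a prime is a cyclic subgroup of $\Phi^mG$. By theorem (2.1) it meets $\Phi^{n+c}G$ trivially. Since $\Phi^mG/\Phi^{n+c}G$ has exponent at most $p^{a+c}$, we can take $f=p^{a+c}$. □

The divergence asserted in theorem 3 follows from the case $j=2$ by partial summation.

**Remark 4:** The sets of primes in theorem (2.5) are cut out by conditions which become stronger as the norm grows. A single Čebotarev condition can be far more restrictive.

Let $k|k^+$ be a quadratic extension, and let $T$ be the set of primes of $k$ lying above inert primes. Then the maximal $p$-extension $k^T(p)$ in which $T$ is completely decomposed is *abelian* over $k$. To see this, note that $k^T(p)|k^+$ is Galois. Let $K\supseteq k$ be a finite Galois subextension of it. Every $g\in G(K|k^+)\setminus G(K|k)$ is a Frobenius element of a prime which is unramified in $K$ and inert in $k$. So $g^2$ is a Frobenius element of a prime in $T$, and $g^2=1$. Applying this to $g$ and to $gh$, $h\in G(K|k)$, we get $ghg^{-1}=h^{-1}$. Hence $G(K|k)$ is abelian.

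If $\mu_p\subseteq k$, then the maximal $p$-extension of $k_{\mathfrak p}$ is non-abelian for every $\mathfrak p\nmid p$. It is therefore not a completion of any subfield of $k^T(p)$. Thus theorem 1 of [11] does not hold as stated. No result of [11] has been used above.
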